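\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\title{The central support of a principal block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem~1}
\newtheorem*{thm2}{Theorem~2}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
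\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\cent}{\mathrm{cent}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\rH}{\mathrm H}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frr}{\mathfrak r}
\newcommand{\frs}{\mathfrak s}
\def\B{\mathcal B}
\def\calO{\mathcal O}
\def\calS{\mathcal S}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\Ga{\varGamma}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\Th{\Theta}
\def\one{\mathds 1}

\begin{document}

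\begin{abstract}
We compute the centre of the lattice of thick subcategories for the stable and the bounded derived category of the principal block of an arbitrary finite group. A thick subcategory is central precisely when it is defined by a support condition in group cohomology. This answers a question of Krause for principal blocks and for all blocks of symmetric groups. We also compute the centre for the perfect complexes on any quasi-compact quasi-separated scheme. It comes from a central ring action when the scheme is proper over a noetherian ring, but not for every smooth surface.
\end{abstract}


\maketitle

\section{Introduction}

Support varieties attach geometry to the representations of a finite group $G$ over a field $k$ of characteristic $p>0$. By a theorem of Benson, Carlson, and Rickard \cite{BCR1997} they classify those thick subcategories of $\stmod kG$ which are tensor ideals. In general there are further thick subcategories, even inside the principal block. They arise from the nucleus \cite{Be1995,BCR1990} and have not been classified. So one would like to know whether the geometry is visible in the triangulated structure alone.

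Krause \cite{Kr2023} has proposed such an intrinsic geometry for every essentially small triangulated category $\T$. Thick subcategories $\U$ and $\V$ \emph{commute} if each morphism between their objects, in either direction, factors through the intersection $\U\wedge\V$. A thick subcategory is \emph{central} if it commutes with all others. The central subcategories form a frame $Z(\Thick\T)$, which is the frame of open sets of a space $\Spc_\cent\T$. Every central action of a graded commutative ring produces central subcategories. Krause asks when all of them arise in this way, and he singles out the case of $\stmod kG$ \cite[\S4]{Kr2023}. The difficulty is that centrality refers to all thick subcategories, and these are unknown. Our main result (Theorem~\ref{th:main}) settles the question for the principal block of every finite group, over every field.

\begin{thm1}
Let $B_0$ be the principal block of $kG$. Sending $V$ to the subcategory of objects with cohomological support in $V$ gives lattice isomorphisms
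\begin{align*}
\{\text{specialisation closed subsets of }\Spec \rH^*(G,k)\}&\iso Z(\Thick\Db(\mod B_0)),\\
\{\text{specialisation closed subsets of }\Proj \rH^*(G,k)\}&\iso Z(\Thick\stmod B_0).
\end{align*}
\end{thm1}

Thus the central support of a module in $B_0$ is its support variety, and $\Spc_\cent(\stmod B_0)$ is the Hochster dual of $\Proj\rH^*(G,k)$. The restrictions of tensor ideals to $B_0$ are characterised without the tensor product, by a factorisation property of morphisms. It follows that the central subcategories of $\stmod kG$ are exactly the tensor ideals if and only if all non-principal blocks are semisimple. It also follows that Krause's question has a positive answer for the whole stable category of any symmetric group.

The proof shows that a central subcategory is determined by its intersection with the thick subcategory generated by the tensor unit. The same principle gives our second result (Theorem~\ref{th:schemes}, Corollary~\ref{co:proper}, Example~\ref{ex:surface}).

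\begin{thm2}
Let $X$ be a quasi-compact quasi-separated scheme. The central subcategories of $\Perf X$ are the tensor ideals generated by objects of $\thick\calO_X$, and
\[Z(\Thick\Perf X)\iso\Thick(\thick\calO_X).\]
When $X$ is proper over a noetherian ring, they are all given by the action of $\rH^0(X,\calO_X)$. On the other hand, there is a smooth quasi-projective surface with a central subcategory that is not given by any central ring action.
\end{thm2}

For schemes the argument is short, because the unit generates locally. For a principal block this fails at the points of the nucleus. There we move from the trivial module to the other simple modules of a centraliser $C_G(E)$, one non-split extension at a time. Each extension yields a thick subcategory, and commuting with it is a strong constraint. Our method does not settle Krause's question for arbitrary non-principal blocks; the last section says what remains.

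The passage to centralisers of elementary abelian subgroups, including the use of Brauer's third main theorem, follows Benson's work on the nucleus \cite{Be1995}. The subcategories attached to extensions come from Ringel's process of simplification \cite{Ri1976}. The subcategory generated by the unit has been studied by Sanders \cite{Sa2025} under the name unitation. For the related question of when a lattice of thick subcategories is distributive we refer to Gratz and Stevenson \cite{GS2022,GS2026}.

We begin in \S\ref{se:slices} with the functors that compare two central subcategories. In \S\ref{se:unit} they are applied to tensor triangulated categories and to schemes. The argument with extensions is isolated in \S\ref{se:linking}, and Theorem~1 is proved in \S\ref{se:block}. Examples follow in \S\ref{se:examples}, and \S\ref{se:other} is devoted to the other blocks.

\section{Slices}\label{se:slices}

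Let $\T$ be an essentially small triangulated category. We use the notation of \cite{BIK2015,Kr2023}.

\subsection*{Cohomological functors}

The cohomological functors $\T^{\mathrm{op}}\to\mathrm{Ab}$ form a category $\Coh\T$. They are the filtered colimits of the functors $H_X=\Hom_\T(-,X)$. We write $F^*(X)=\bigoplus_nF(\Si^{-n}X)$.

A thick subcategory $\W$ gives exact endofunctors $\Ga_\W$ and $L_\W$ of $\Coh\T$. They preserve filtered colimits and fit into a long exact sequence
\[\cdots\longrightarrow\Ga_\W\longrightarrow\id\longrightarrow L_\W\longrightarrow\Si\Ga_\W\longrightarrow\cdots.\]
The functor $\Ga_\W F$ is a filtered colimit of functors $H_W$ with $W\in\W$, and it agrees with $F$ on $\W$. The functor $L_\W F$ vanishes on $\W$, and $L_\W H_X=0$ if and only if $X\in\W$. When $\U$ and $\W$ commute we have
\begin{equation}\label{eq:rules}
\Ga_\U\Ga_\W\cong\Ga_{\U\wedge\W},\qquad L_\U L_\W\cong L_{\U\vee\W},\qquad \Ga_\U L_\W\cong L_\W\Ga_\U
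\end{equation}
by \cite[Definition~3.2, Lemma~3.5]{Kr2023}. Finite meets and joins of central subcategories are central \cite[Proposition~3.10]{Kr2023}.

\begin{defn}
A \emph{slice} is a functor $\Th=\Ga_\U L_\V$ with $\U$ and $\V$ central.
\end{defn}

By \eqref{eq:rules}, a composite of slices is a slice, and a slice commutes with $\Ga_\W$ and $L_\W$ for \emph{every} thick subcategory $\W$.

\begin{lem}\label{le:kernel}
Let $\Th=\Ga_\U L_\V$ be a slice and $X\in\T$. Then $\Th H_X$ is a filtered colimit of functors $H_Y$ with $Y\in\thick X$. Moreover, the following are equivalent.
\begin{enumerate}
\item $\Th H_X=0$.
\item $(\Th F)^*(X)=0$ for all $F\in\Coh\T$.
\item $\U\wedge\thick X\subseteq\V$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $\W=\thick X$. The first assertion holds since $\Th H_X\cong\Th\Ga_\W H_X\cong\Ga_\W\Th H_X$. The three conditions express the vanishing of $\Th\Ga_\W$, of $\Ga_\W\Th$, and of $L_\V\Ga_{\U\wedge\W}$, respectively. These functors are isomorphic.
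\end{proof}

The objects satisfying these conditions form a thick subcategory $\Ker\Th$. We say that an object $X$ \emph{controls} a thick subcategory $\B$ if $X\in\Ker\Th$ implies $\B\subseteq\Ker\Th$ for every slice $\Th$.

\subsection*{Subcategories and quotients}

\begin{lem}\label{le:transitive}
Let $\calS\subseteq\T$ be central and $\U\subseteq\T$ thick.
\begin{enumerate}
\item If $\U\subseteq\calS$, then $\U$ is central in $\T$ if and only if it is central in $\calS$.
\item If $\calS\subseteq\U$, then $\U$ is central in $\T$ if and only if $\U/\calS$ is central in $\T/\calS$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases one implication is \cite[Lemma~3.6]{Kr2023}. For the converse let $\V$ be thick and consider $f\colon U\to V$ with $U\in\U$ and $V\in\V$. Morphisms in the other direction are treated dually.

(1) The morphism $f$ factors through some $W\in\calS\wedge\V$, and $U\to W$ factors through an object of $\U\wedge\V$.

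(2) In $\T/\calS$ the morphism $f$ factors through some $W\in\U\wedge(\V\vee\calS)$. The functor $\V/(\V\wedge\calS)\to(\V\vee\calS)/\calS$ is an equivalence up to direct summands, by \cite[Lemma~3.1]{Kr2023}. So $W\oplus\Si W$, being the cone of an idempotent, is isomorphic in $\T/\calS$ to an object of $\V$. We may therefore assume that $W\in\U\wedge\V$, and after clearing a denominator that $W\to V$ is a morphism in $\T$. Let $V'$ be its cone. The composite $U\to V'$ vanishes in $\T/\calS$. Hence it factors through $\calS$, and then through some $S\in\calS\wedge\V$. Let $V''$ be the cone of $S\to V'$. Now $f$ factors through the fibre of $V\to V''$. This fibre is an extension of $W$ and $S$, so it lies in $\U\wedge\V$.
\end{proof}

\subsection*{Localising at a prime}

Suppose that a noetherian graded commutative ring $R$ acts centrally on $\T$. All ideals and localisations are homogeneous. For $\frp\in\Spec R$ let $\U$ consist of the objects $X$ such that $\End^*_\T(X)$ is $\frp$-torsion, and let $\V$ consist of those with $\End^*_\T(X)_\frp=0$. Both subcategories are central \cite[Lemmas~4.6 and~4.7]{Kr2023}, and $(L_\V F)^*(X)\cong F^*(X)_\frp$. So we have a slice
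\[\Ga_\frp:=\Ga_\U L_\V.\]
We call $F\in\Coh\T$ \emph{concentrated at $\frp$} if every $F^*(X)$ is $\frp$-local and $\frp$-torsion. A slice is concentrated at $\frp$ if all its values are. For example, this holds for $\Ga_\frp\Th$ when $\Th$ is any slice. As usual, $\kos{X}{\mathfrak a}$ denotes a Koszul object, obtained from $X$ by taking successive cones of generators of the ideal $\mathfrak a$.

\begin{lem}\label{le:local}
\begin{enumerate}
\item Let $F^*(X)$ be $\frp$-torsion and non-zero. Then $F^*(\kos X\frp)\neq0$.
\item For each slice $\Th$ we have $\Ker\Th=\bigcap_\frp\Ker(\Ga_\frp\Th)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An element $r\in\frp$ has non-zero kernel on $F^*(X)$. So $F^*(\kos Xr)$ is non-zero and again $\frp$-torsion. Now iterate.

(2) One inclusion is clear. Suppose $(\Th F)^*(X)\neq0$ and choose $\frp$ minimal in the support of this $R$-module. Its localisation at $\frp$ is non-zero and $\frp$-torsion. Thus (1) gives
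\[(\Ga_\frp\Th F)^*(\kos X\frp)\cong(\Th F)^*(\kos X\frp)_\frp\neq0,\]
and therefore $X\notin\Ker(\Ga_\frp\Th)$.
\end{proof}

\section{The subcategory generated by the unit}\label{se:unit}

Let $(\T,\otimes,\one)$ be a rigid tensor triangulated category with duality $D$. We write $\langle\calS\rangle$ for the thick tensor ideal generated by $\calS$.

\subsection*{Central tensor ideals}

The following proof combines a nilpotence argument of Balmer \cite[\S2]{Ba2010} with a factorisation in the style of Vashaw's proof of \cite[Proposition~4.2]{Kr2023}.

\begin{prop}\label{pr:unit}
Let $\calS\subseteq\thick\one$ be thick. Then $\langle\calS\rangle$ is central in $\T$ and $\langle\calS\rangle\wedge\thick\one=\calS$.
\end{prop}
\begin{proof}
Passing to directed unions, we may assume $\calS=\thick X$. Let $\xi\colon J\to\one$ be the fibre of the coevaluation $\one\to X\otimes DX$, and let $\eta_n\colon\one\to K_n$ be the cone of $\xi^{\otimes n}$. The object $K_n$ is an iterated extension of objects $J^{\otimes i}\otimes X\otimes DX$. It lies in $\calS$ because $J$ and $DX$ lie in $\thick\one$.

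The objects $Y$ with $\xi^{\otimes n}\otimes Y=0$ for some $n$ form a thick tensor ideal, and it contains $X$; see \cite[\S2]{Ba2010}. So for $Y\in\langle\calS\rangle$ the morphism $\eta_n\otimes Y$ is a split monomorphism when $n$ is large. Then any morphism $V\to Y$ factors through $K_n\otimes V$, which belongs to $\langle\calS\rangle\wedge\thick V$. Thick tensor ideals are closed under $D$, so dually any morphism $Y\to V$ factors through some $DK_n\otimes V$. Thus $\langle\calS\rangle$ is central.

If in addition $Y\in\thick\one$, then $Y$ is a direct summand of $K_n\otimes Y\in\calS$.
\end{proof}

\begin{cor}\label{co:control}
Let $\B\subseteq\T$ be a central subcategory that contains $\one$ and is controlled by $\one$. Then $\U\mapsto\U\wedge\thick\one$ is an isomorphism
\[Z(\Thick\B)\iso\Thick(\thick\one)\]
with inverse $\calS\mapsto\langle\calS\rangle\wedge\B$.
\end{cor}
\begin{proof}
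The second map is a section of the first, by Proposition~\ref{pr:unit} and Lemma~\ref{le:transitive}. Let $\U,\V$ be central in $\B$, hence in $\T$, and suppose $\U\wedge\thick\one\subseteq\V$. By Lemma~\ref{le:kernel} the kernel of $\Ga_\U L_\V$ contains $\one$. So it contains $\B$, and the same lemma gives $\U\subseteq\V$. Thus the first map is injective.
\end{proof}

\subsection*{Schemes}

\begin{lem}\label{le:cover}
Suppose there are thick tensor ideals $\V_1,\ldots,\V_n$ with zero intersection such that $\V_i\vee\thick\one=\T$ for all $i$. Then $\one$ controls $\T$.
\end{lem}
\begin{proof}
Let $\Th$ be a slice with $\one\in\Ker\Th$, and let $F\in\Coh\T$. The functor $L_{\V_i}\Th F\cong\Th L_{\V_i}F$ vanishes on $\V_i$ and on $\thick\one$, so it is zero. Hence $\Ga_{\V_i}\Th F\cong\Th F$ for all $i$. Thick tensor ideals commute with each other \cite[Proposition~4.2]{Kr2023}, and \eqref{eq:rules} gives
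\[\Th F\cong\Ga_{\V_1}\cdots\Ga_{\V_n}\Th F\cong\Ga_{\V_1\wedge\cdots\wedge\V_n}\Th F=0.\qedhere\]
\end{proof}

\begin{thm}\label{th:schemes}
Let $X$ be a quasi-compact quasi-separated scheme. Then $\calS\mapsto\langle\calS\rangle$ is an isomorphism $\Thick(\thick\calO_X)\iso Z(\Thick\Perf X)$.
\end{thm}
\begin{proof}
Choose a finite affine open cover $X=\bigcup_iU_i$, and let $\V_i$ be the kernel of the restriction to $U_i$. The functor $(\Perf X)/\V_i\to\Perf U_i$ is an equivalence up to direct summands \cite{TT1990}, and its target is generated by the unit. So Lemma~\ref{le:cover} and Corollary~\ref{co:control} apply.
\end{proof}

In other words, $\Spc_\cent(\Perf X)$ is the Hochster dual of the Balmer spectrum \cite{Ba2005} of the derived ring of global sections of $X$.

\section{Linking simple modules}\label{se:linking}

Fix a finite dimensional algebra $\La$. A \emph{semibrick} is a finite set $\X$ of finite dimensional $\La$-modules such that every morphism between its members is zero or invertible. Let $\Filt\X$ be the class of modules having a finite filtration whose factors are direct sums, possibly infinite, of members of $\X$.

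\subsection*{Filtered modules}

For finite dimensional modules the next lemma is due to Ringel \cite{Ri1976}.

\begin{lem}\label{le:wide}
For a semibrick $\X$ the class $\Filt\X$ is closed under kernels, cokernels, and extensions.
\end{lem}
\begin{proof}
The assertion about extensions is clear. Let $\ell(M)$ be the minimal length of a filtration of $M\in\Filt\X$. For $f\colon M\to M'$ in $\Filt\X$ we show that kernel and cokernel lie in $\Filt\X$, with $\ell(\Ker f)\le\ell(M)$ and $\ell(\Coker f)\le\ell(M')$. We use induction on $\ell(M)+\ell(M')$.

The direct sums of members of $\X$ form a category equivalent to the modules over a product of division rings. So if both lengths are at most one, then $f$ is the direct sum of an isomorphism and a zero map between such direct sums.

Suppose $\ell(M')>1$. Choose an exact sequence $0\to M'_1\to M'\to M'_2\to0$ from a shortest filtration, with both ends non-zero. The induction hypothesis applies to the composite $g\colon M\to M'_2$, and then to the induced map $f'\colon\Ker g\to M'_1$. We have $\Ker f=\Ker f'$ and an exact sequence
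\[0\longrightarrow\Coker f'\longrightarrow\Coker f\longrightarrow\Coker g\longrightarrow0.\]
This gives the claim. The case $\ell(M)>1$ is dual.
\end{proof}

Now let $\Omega'$ and $\Omega''$ be finite sets of simple modules having no isomorphism class in common. Let $\X$ be a finite set of modules $X$, each of which fits into a non-split exact sequence
\[0\longrightarrow T\longrightarrow X\longrightarrow S\longrightarrow0\qquad(T\in\Omega',\ S\in\Omega'').\]

\begin{lem}\label{le:disjoint}
The set $\X$ is a semibrick. Let $M$ be a filtered colimit of modules in $\Filt\X$. If all composition factors of $M$ lie in $\Omega'$, or all lie in $\Omega''$, then $M=0$.
\end{lem}
\begin{proof}
The members of $\X$ are uniserial of length two. The image of a non-zero non-invertible morphism between them would be the top of the source and the socle of the target. This is impossible.

Suppose the composition factors of $M$ lie in $\Omega'$. Then $\Hom(X,M)=0$ for $X\in\X$. So there are no non-zero morphisms from $\Filt\X$ to $M$, and $M=0$. Now suppose they lie in $\Omega''$. For $S\in\Omega''$ the functor $\Hom(S,-)$ vanishes on $\Filt\X$ and preserves filtered colimits. So $M$ has no simple submodule, and again $M=0$.
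\end{proof}

\subsection*{The linking principle}

Let $h\colon\Coh\T\to\Mod\La$ be an exact functor that preserves filtered colimits and satisfies $h\Si\cong h$. We write $h(Y)$ for $h(H_Y)$, and keep $\Omega',\Omega'',\X$ as above.

\begin{prop}\label{pr:linking}
Let $\Th$ be a slice such that $h(\Th F)=0$ implies $\Th F=0$. Let $Y'\to Y\to Y''\to\Si Y'$ be an exact triangle with
\[h(Y')\in\Filt\Omega',\qquad h(Y)\in\Filt\X,\qquad h(Y'')\in\Filt\Omega''.\]
Then $Y'\in\Ker\Th$ if and only if $Y''\in\Ker\Th$.
\end{prop}
\begin{proof}
The objects $Z$ with $h(Z)\in\Filt\X$ form a thick subcategory, by Lemma~\ref{le:wide}. So Lemma~\ref{le:kernel} shows that $h(\Th H_Y)$ is a filtered colimit of modules in $\Filt\X$. In the same way, the composition factors of $h(\Th H_{Y'})$ lie in $\Omega'$, and those of $h(\Th H_{Y''})$ lie in $\Omega''$.

If $Y''\in\Ker\Th$, then $\Th H_{Y'}\cong\Th H_Y$. Lemma~\ref{le:disjoint} gives $h(\Th H_{Y'})=0$, so $Y'\in\Ker\Th$. If $Y'\in\Ker\Th$, then $\Th H_Y\cong\Th H_{Y''}$ and we argue likewise.
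\end{proof}

\section{The principal block}\label{se:block}

From now on $\T=\Db(\mod kG)$, where $k$ is any field of characteristic $p$. For a subgroup $Q\le G$ let $R_Q$ be the ring $\rH^*(Q,k)$ if $p=2$, and its even part otherwise. This is a commutative noetherian ring with the same spectrum as $\rH^*(Q,k)$, and it is finite over $R:=R_G$. The ring $R$ acts on $\T$, and $\supp X$ is the support of the $R$-module $\End^*_\T(X)$.

\subsection*{Three known results}

The first is the classification of tensor ideals \cite{BCR1997,BIK2011,CI2015}. The assignment
\[V\longmapsto\T_V:=\{X\in\T\mid\supp X\subseteq V\}\]
is a bijection from the specialisation closed subsets of $\Spec R$ to the thick tensor ideals of $\T$.

The second is Quillen's stratification \cite{Qu1971}; see also \cite[II, \S5.6]{Be1991}. For an elementary abelian $p$-group $E$ let $V_E^+$ be the set of primes of $R_E$ that do not come from a proper subgroup. Equivalently, these primes contain no Bockstein $\beta(\lambda)$ with $0\neq\lambda\in\Hom(E,\mathbb F_p)$. A prime of $R_Q$ \emph{originates} in $E\le Q$ if it is the image of a prime in $V_E^+$. Then every prime of $R_Q$ originates in some $E$, and $E$ is unique up to conjugation in $Q$. The statement over $k$ follows by base change from the one over $\mathbb F_p$. Note that the image of a prime in the spectrum of a larger group originates in the same $E$.

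The third is Brauer's third main theorem \cite{Li2018}. For a $p$-subgroup $E$ the Brauer homomorphism $\Br_E\colon(kG)^E\to kC_G(E)$ takes the principal block idempotent of $kG$ to that of $kC_G(E)$. The kernel of $\Br_E$ is the sum of the images of the relative traces from proper subgroups of $E$.

\subsection*{The local setting}

For $F\in\Coh\T$ we set
\[\rH^*(Q,F):=F^*(k[G/Q]).\]
When $F=H_M$, this is the usual cohomology $\rH^*(Q,M)$. Passing to filtered colimits, we see that $\rH^*(Q,F)$ is an $R_Q$-module, and that there are restriction, transfer, and conjugation maps satisfying the usual identities. If $F$ is concentrated at $\frp$, then
\begin{equation}\label{eq:components}
\rH^*(Q,F)=\bigoplus_\frs\rH^*(Q,F)_\frs,
\end{equation}
where $\frs$ runs through the finitely many primes of $R_Q$ over $\frp$. The summand at $\frs$ is the $\frs$-torsion submodule.

We now fix $\frp\in\Spec R$ and a subgroup $E$ in which it originates; the case $E=1$ is allowed. Set
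\[C=C_G(E),\qquad N=N_G(E),\qquad \La=k[C/E],\qquad I=\Ker(R_C\to R_E).\]
The primes of $R_C$ containing $I$ form the image of $\Spec R_E$. Conjugation makes $\rH^*(E,F)$ a $\La$-module, and this action commutes with that of $R$. So we obtain a functor
\[h\colon\Coh\T\longrightarrow\Mod\La,\qquad h(F)=\rH^*(E,F)_\frp,\]
of the kind considered in \S\ref{se:linking}.

\begin{lem}\label{le:detect}
If $F$ is concentrated at $\frp$ and $h(F)=0$, then $F=0$.
\end{lem}
\begin{proof}
Set $P=k[G/E]$, so that $F$ vanishes on $\thick P$. For $Y\in\T$ the object $P\otimes Y$ is induced from $E$. It lies in $\thick P$ since $\Db(\mod kE)=\thick k$. Thus $\thick P$ is a tensor ideal. We have $\frp\in\supp P$, because $\frp$ is in the support of $\Hom^*_\T(P,k)=\rH^*(E,k)$. The classification of tensor ideals shows that $\kos Y\frp\in\thick P$. Now Lemma~\ref{le:local} gives $F^*(Y)=0$.
\end{proof}

\begin{lem}\label{le:origin}
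Let $g\in G$ and $Q\le{}^gC$. Let $\frs$ be a prime of $R_Q$ over $\frp$ that contains the restriction of ${}^gI$. Then ${}^gE$ is the only subgroup of $Q$ in which $\frs$ originates.
\end{lem}
\begin{proof}
After conjugation we may assume $g=1$. Let $\frs$ originate in $E'$. Then so does $\frp$, and hence $|E'|=|E|$. The image of $\frs$ in $\Spec R_C$ originates in $E'$. It contains $I$, so it also originates in a subgroup of $E$. These two subgroups are conjugate in $C$, and $E$ is central in $C$. Thus $E'=E$.
\end{proof}

\begin{lem}\label{le:brauer}
For $M\in\Db(\mod B_0)$ the principal block idempotent $e_0$ of $kC$ acts as the identity on $h(M)$.
\end{lem}
\begin{proof}
The algebra $(kG)^E$ acts on the restriction of $M$ to $E$, and hence on $\rH^*(E,M)$. This extends the conjugation action of $C$. The principal block idempotent $b_0$ of $kG$ acts as the identity. Since $\Br_E(b_0-e_0)=0$, the element $b_0-e_0$ is a sum of relative traces from proper subgroups $E'<E$. Such a trace acts by an $R$-linear map that factors through $\rH^*(E',M)$. We have $\rH^*(E',M)_\frp=0$, because no prime of $R_{E'}$ lies over $\frp$.
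\end{proof}

\subsection*{Test objects}

The ideal $I$ is invariant under $N$. In $\Db(\mod kC)$ we consider
\[K:=\bigoplus_{g\in N/C}{}^g(\kos kI).\]
This object lies in $\thick k$, it is annihilated by a power of $I$, and ${}^gK\cong K$ for $g\in N$. For a finite dimensional $\La$-module $X$ we set
\[\Phi X:=\Ind_C^G(X\otimes K)\in\T.\]
The functor $\Phi$ takes short exact sequences to exact triangles, and $\Phi({}^gX)\cong\Phi X$ for $g\in N$.

\begin{lem}\label{le:test}
Let $\X$ be a semibrick that contains all $N$-conjugates of $X$. Then $h(\Phi X)\in\Filt\X$.
\end{lem}
\begin{proof}
Set $Y=X\otimes K$. The restriction of $\Phi X$ to $C$ is the direct sum of the objects ${}^gY$ with $g\in N/C$ and of an object $Y'$, which collects the cosets outside $N$. By the Mackey formula, $\rH^*(E,Y')$ is a direct sum of terms $\rH^*(Q,{}^gY)$ with $g\notin N$ and $Q=E\cap{}^gC$. Such a term is a finitely generated $R_Q$-module and is annihilated by a power of ${}^gI$. If it is non-zero at $\frp$, then some prime of $R_Q$ over $\frp$ contains the restriction of ${}^gI$. Lemma~\ref{le:origin} gives ${}^gE\le Q\le E$, which contradicts $g\notin N$. Therefore
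\[h(\Phi X)\cong\bigoplus_{g\in N/C}\rH^*(E,{}^gX\otimes K)_\frp.\]

Fix $g\in N$. The objects $K'\in\Db(\mod kC)$ with $\rH^*(E,{}^gX\otimes K')_\frp\in\Filt\X$ form a thick subcategory, by Lemma~\ref{le:wide}. The group $E$ acts trivially on ${}^gX$, and $C$ acts trivially on $\rH^*(E,k)$. So $\rH^*(E,{}^gX)_\frp$ is a direct sum of copies of ${}^gX$. Thus this thick subcategory contains $k$, and hence $K$.
\end{proof}

The normal $p$-subgroup $E$ acts trivially on every simple $kC$-module. So $\Phi$ can be applied to these modules.

\begin{prop}\label{pr:spread}
Let $\Th$ be a slice concentrated at $\frp$, and let $e$ be a block idempotent of $kC$. If $\Phi S\in\Ker\Th$ for one simple module $S$ in this block, then $e\cdot h(\Th F)=0$ for all $F\in\Coh\T$.
\end{prop}
\begin{proof}
Let $0\to T\to X\to S\to0$ be any non-split extension of simple $kC$-modules. We claim that $\Phi T\in\Ker\Th$ if and only if $\Phi S\in\Ker\Th$. If $S$ and $T$ are conjugate under $N$, then $\Phi S\cong\Phi T$. So suppose they are not. For $z\in E$, multiplication by $z-1$ is an endomorphism of $X$ that factors through a morphism $S\to T$. It is therefore zero, and $X$ is a $\La$-module. Let $\Omega'$, $\X$, and $\Omega''$ be the sets of $N$-conjugates of $T$, $X$, and $S$. By Lemmas~\ref{le:detect} and \ref{le:test} we can apply Proposition~\ref{pr:linking} to the triangle $\Phi T\to\Phi X\to\Phi S\to\Si\Phi T$. This proves the claim.

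Any two simple modules in a block are connected by a chain of non-split extensions. So $\Ker\Th$ contains $\Phi S$ for all simple modules $S$ in the block of $e$, and hence it contains $\Phi(e\La)$. The ideal $I$ acts as zero on $\La=\Ind_E^Ck$. Thus $e\La\otimes K$ is a non-empty direct sum of shifts of $e\La$, and $\Ind_C^G(e\La)\in\Ker\Th$. This means that
\[e\cdot\rH^*(E,\Th F)\cong(\Th F)^*(\Ind_C^G(e\La))=0.\qedhere\]
\end{proof}

\subsection*{The trivial module}

To start the chain we have to get from $k$ to $\Phi k$. This is a form of Galois descent, based on the free action of $N/C$ on the geometric points of $V_E^+$.

\begin{prop}\label{pr:start}
Let $F$ be concentrated at $\frp$ and $F^*(k)=0$. Then $F^*(\Phi k)=0$.
\end{prop}
\begin{proof}
We first show that $\rH^*(C,F)_\frr=0$ for each prime $\frr$ of $R_C$ over $\frp$ with $I\subseteq\frr$. Suppose not, and choose a homogeneous element $m\neq0$ in this summand with $\frr m=0$. For $y\in R_C$ the transfer of $ym$ lies in $\rH^*(G,F)=0$. So the Mackey formula gives
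\begin{equation}\label{eq:mackey}
0=\sum_{g\in C\backslash G/C}\tr_{Q_g}^C\res^{{}^gC}_{Q_g}{}^g(ym),\qquad Q_g=C\cap{}^gC.
\end{equation}

We take the component of this sum at $\frr$, using \eqref{eq:components}. The element $\res\,{}^g(ym)$ is annihilated by ${}^g\frr$. So it has non-zero components only at primes $\frs$ of $R_{Q_g}$ over ${}^g\frr$. The transfer is $R_C$-linear, so the component at $\frs$ contributes at $\frr$ only when $\frs$ lies over $\frr$ as well. In that case Lemma~\ref{le:origin} applies to both $1$ and $g$, and it gives $E={}^gE$. Hence $g\in N$, $Q_g=C$, and ${}^g\frr=\frr$. Writing $N_\frr$ for the stabiliser of $\frr$ in $N$, we obtain from \eqref{eq:mackey}
\begin{equation}\label{eq:dedekind}
\sum_{g\in N_\frr/C}{}^gy\cdot{}^gm=0\qquad\text{for all }y\in R_C.
\end{equation}

The elements ${}^gm$ lie in the submodule of $\rH^*(C,F)_\frr$ annihilated by $\frr$. This is a free module over the graded residue field of $\frr$. So it embeds into a vector space over the field of fractions $\kappa$ of $R_C/\frr$. We claim that the ring homomorphisms
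\[R_C\longrightarrow\kappa,\quad y\longmapsto{}^gy+\frr\qquad(g\in N_\frr/C)\]
are pairwise distinct. Then they are linearly independent by Dedekind's lemma, and \eqref{eq:dedekind} yields the contradiction $m=0$.

For the claim it suffices to find for $g\in N_\frr\setminus C$ an element $y$ with ${}^gy-y\notin\frr$. Choose $\lambda\in\Hom(E,\mathbb F_p)$ with ${}^g\lambda\neq\lambda$, and let $\chi$ be the corresponding complex character of $E$. Write $|C:E|=qd$, where $q$ is a power of $p$ and $d$ is prime to $p$. Let $y$ be the $q$th Chern class of $\Ind_E^C\chi$, reduced modulo $p$. The restriction of this representation to $E$ is a sum of $qd$ copies of $\chi$. So $y$ restricts to $\binom{qd}{q}\beta(\lambda)^q=d\,\beta(\lambda)^q$, and ${}^gy-y$ restricts to $d\,\beta({}^g\lambda-\lambda)^q$. By Lemma~\ref{le:origin} the prime $\frr$ is the image of some $\frq\in V_E^+$, and $\frq$ does not contain this element. The claim follows.

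Finally, consider the cohomological functor $F'=F\circ\Ind_C^G$ on $\Db(\mod kC)$. The module $F^*(\Phi k)=(F')^*(K)$ is the direct sum of its localisations at the primes $\frr$ of $R_C$ over $\frp$. If $I\not\subseteq\frr$, the localisation vanishes since a power of $I$ annihilates $K$. If $I\subseteq\frr$, we have shown that $(F')^*(k)_\frr=0$, and it remains to recall that $K\in\thick k$.
\end{proof}

\subsection*{The centre}

We no longer keep $\frp$ fixed.

\begin{prop}\label{pr:control}
The trivial module controls $\Db(\mod B_0)$.
\end{prop}
\begin{proof}
Let $\Th$ be a slice with $k\in\Ker\Th$, and let $M\in\Db(\mod B_0)$. We need to show $M\in\Ker\Th$. By Lemma~\ref{le:local} we may assume that $\Th$ is concentrated at a prime $\frp$, and we use the notation above.

Proposition~\ref{pr:start} and Lemma~\ref{le:kernel} give $\Phi k\in\Ker\Th$. So $e_0$ annihilates $h(\Th H_M)$, by Proposition~\ref{pr:spread}. On the other hand, $\Th H_M$ is a filtered colimit of functors $H_Y$ with $Y\in\thick M\subseteq\Db(\mod B_0)$. So $e_0$ acts as the identity on $h(\Th H_M)$, by Lemma~\ref{le:brauer}. Thus $h(\Th H_M)=0$, and Lemma~\ref{le:detect} gives $\Th H_M=0$.
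\end{proof}

\begin{thm}\label{th:main}
The assignment $V\mapsto\T_V\wedge\Db(\mod B_0)$ is an isomorphism from the lattice of specialisation closed subsets of $\Spec R$ onto $Z(\Thick\Db(\mod B_0))$. It induces an isomorphism from the lattice of specialisation closed subsets of $\Proj R$ onto $Z(\Thick\stmod B_0)$.
\end{thm}
\begin{proof}
The subcategory $\B=\Db(\mod B_0)$ is a direct factor of $\T$, so it is central. By Proposition~\ref{pr:control} and Corollary~\ref{co:control} its central subcategories are the $\langle\calS\rangle\wedge\B$, where $\calS\subseteq\thick k$ is thick and uniquely determined. Each $\langle\calS\rangle$ is of the form $\T_V$ for a unique $V$. Conversely, $\T_V$ is generated as a tensor ideal by the objects $\kos k\frp\in\thick k$ with $\frp\in V$. This proves the first assertion.

The stable category is the quotient of $\B$ by the perfect complexes \cite{Ri1989}. These form the central subcategory that corresponds to the closed point of $\Spec R$. So the second assertion follows from Lemma~\ref{le:transitive}.
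\end{proof}

\section{Examples}\label{se:examples}

Following \cite[\S4]{Kr2023}, a subcategory is \emph{given by a central ring action} if it is a join of finite meets of subcategories
\[\T_{V(r)}=\{X\in\T\mid r\text{ acts nilpotently on }X\},\]
where $r$ is a homogeneous element of the graded centre of $\T$.

\subsection*{Finite groups}

\begin{cor}
The central subcategories of $\stmod kG$ are precisely the thick tensor ideals if and only if every non-principal block of $kG$ is semisimple.
\end{cor}
\begin{proof}
If the condition holds, then $\stmod kG=\stmod B_0$ and Theorem~\ref{th:main} applies. Otherwise $\stmod B_0$ is a proper central subcategory containing the unit, so it is not an ideal.
\end{proof}

The condition holds when $G$ has a normal $p$-subgroup containing its own centraliser, since then there is only one block. An example is $\mathbb Z/3\times\mathfrak S_3$ for $p=3$, where Benson observed that $\thick k$ is not central \cite[Example~4.17]{Kr2023}.

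The centre depends only on the triangulated category. So Theorem~\ref{th:main} covers every block that is stably equivalent, as a triangulated category, to a principal block.

\begin{cor}
Every central subcategory of $\stmod k\mathfrak S_n$ is given by a central ring action. The space $\Spc_\cent(\stmod k\mathfrak S_n)$ is the Hochster dual of
\[\coprod_B\Proj\rH^*(\mathfrak S_{p\,w(B)},k),\]
where $B$ runs through the blocks of $k\mathfrak S_n$ and $w(B)$ is the weight of $B$.
\end{cor}
\begin{proof}
The centre of a finite product of triangulated categories is the product of the centres. A block of weight $w$ is derived equivalent to the principal block of $k\mathfrak S_{pw}$, by Chuang and Rouquier \cite{CR2008}. Hence the stable categories are equivalent \cite{Ri1989}, and we can transport Theorem~\ref{th:main} together with the action of the cohomology ring.
\end{proof}

\subsection*{Proper schemes}

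The following extends the computation for the projective line in \cite[Example~4.15]{Kr2023}.

\begin{cor}\label{co:proper}
Let $X$ be proper over a noetherian ring, set $A=\rH^0(X,\calO_X)$, and let $f\colon X\to\Spec A$ be the canonical morphism. The central subcategories of $\Perf X$ are precisely the subcategories
\[\{M\in\Perf X\mid\supp M\subseteq f^{-1}(V)\}\]
with $V\subseteq\Spec A$ specialisation closed.
\end{cor}
\begin{proof}
The ring $A$ is noetherian, and $f$ is proper and surjective with connected fibres. Thick tensor ideals of $\Perf X$ are determined by their supports \cite{Th1997}. By Theorem~\ref{th:schemes} it therefore suffices to show that the supports of the objects in $\thick\calO_X$ are the preimages of the closed subsets of $\Spec A$. Each such preimage is the support of a Koszul complex.

Conversely, let $M\in\thick\calO_X$. Let $Y$ be an irreducible component of a fibre, with its reduced structure. Then $\End(\calO_Y)$ is a field. By the argument for Lemma~\ref{le:wide}, the iterated extensions of $\calO_Y$ are closed under kernels and cokernels. So the cohomology sheaves of the derived restriction of $M$ to $Y$ are of this form, and $Y\cap\supp M$ is empty or equal to $Y$. As the fibres are connected, $\supp M$ is the preimage of the closed set $f(\supp M)$.
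\end{proof}

\subsection*{A smooth surface}

Without properness the centre can be much larger than anything a ring action can see. Schemes that are generated by their structure sheaf without being quasi-affine also occur in \cite{Sa2025}.

\begin{exm}\label{ex:surface}
Blow up the origin of $\mathbb A^2=\Spec k[x,y]$ and remove one rational point of the exceptional curve. Call the resulting surface $X$. The fibre $Z\subseteq X$ over the origin is an affine line, and $\rH^0(X,\calO_X)=k[x,y]$.

We claim that $\Perf X=\thick\calO_X$. By \cite{Ne1996} it suffices to show that a complex $M$ of quasi-coherent sheaves with $\rH^*(X,M)=0$ is acyclic. The Koszul object $M'=\kos M{(x,y)}$ also satisfies $\rH^*(X,M')=0$. Its cohomology sheaves live on an infinitesimal neighbourhood of $Z$, which is affine. So they have no higher cohomology, their global sections vanish, and $M'=0$. Thus $M$ is the derived direct image of its restriction to $X\setminus Z$. This open set is quasi-affine, hence generated by its structure sheaf, and so $M=0$.

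It follows from Theorem~\ref{th:schemes} that all thick subcategories of $\T=\Perf X$ are central. Now let $r$ be a homogeneous element of the graded centre. We may assume that its degree is even, since $\T_{V(r)}=\T_{V(r^2)}$. Its value $r_0\in\rH^*(X,\calO_X)$ on the unit acts centrally as well. The difference $r-r_0$ vanishes on $\calO_X$, so it is nilpotent on every object. Hence $\T_{V(r)}=\T_{V(r_0)}$. The class $r_0$ is nilpotent or lies in $k[x,y]$. So the support of any subcategory given by a central ring action is a union of fibres of $X\to\mathbb A^2$.

The complexes supported at a single closed point of $Z$ therefore form a central subcategory which is not given by any central ring action.
\end{exm}

\subsection*{Finite dimensional algebras}

\begin{exm}
Let $\La$ be a connected finite dimensional algebra of finite global dimension. Suppose there is an indecomposable projective module $P$ whose endomorphism ring is a division ring. This holds for hereditary and for quasi-hereditary algebras. Then the only central subcategories of $\T=\Db(\mod\La)$ are $0$ and $\T$.

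Indeed, $\thick P$ has no proper non-zero thick subcategory. So for a central subcategory $\U$ one of the slices $\Ga_\U$ and $L_\U$ has $P$ in its kernel; call it $\Th$. Set $h(F)=F^*(\La)$, and let $S$ be the top of $P$. All composition factors of $h(\Th H_S)$ are isomorphic to $S$, while
\[\Hom_\La(P,h(\Th H_S))\cong(\Th H_S)^*(P)=0.\]
Thus $S\in\Ker\Th$. By Proposition~\ref{pr:linking} all simple modules lie in $\Ker\Th$, and therefore $\Th=0$.
\end{exm}

\section{The other blocks}\label{se:other}

Proposition~\ref{pr:spread} holds for every block of a centraliser, and the functor $\Phi$ depends only on $E$. For each elementary abelian $p$-subgroup $E\le G$ up to conjugacy, and each block idempotent $e$ of $kC_G(E)$, choose one simple module $S$ in that block and set $Y_{E,e}=\Phi S$. Then we have the following statement for the whole group algebra.

\begin{cor}
Let $\U$ and $\V$ be central subcategories of $\Db(\mod kG)$. If $\U\wedge\thick Y_{E,e}\subseteq\V$ for all pairs $(E,e)$, then $\U\subseteq\V$.
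\end{cor}
\begin{proof}
The kernel of $\Th=\Ga_\U L_\V$ contains all $Y_{E,e}$, by Lemma~\ref{le:kernel}. For each prime $\frp$, Proposition~\ref{pr:spread} shows that every block idempotent of the corresponding centraliser annihilates $h(\Ga_\frp\Th F)$. So $\Ga_\frp\Th=0$ by Lemma~\ref{le:detect}, and $\Th=0$ by Lemma~\ref{le:local}.
\end{proof}

What is missing for a general block is a description of the central subcategories of $\thick Y_{E,e}$. When $e$ is principal we could take $S=k$ and use the tensor product. For other $e$ we know of no substitute, and there Krause's question remains open.

\end{document}
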